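\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Hdeg}{\mathcal H}
\newcommand{\qq}{\mathfrak q}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\newcommand{\localheading}[1]{\par\medskip\textit{#1}\hspace{0.5em}\ignorespaces}

\begin{document}
\title[A short proof of local equilibrium for exclusion on tori]{A Short Proof of Canonical Local Equilibrium and the Cutoff Profile for Symmetric Exclusion on Tori}
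\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen has shown that, throughout its cutoff window, the symmetric exclusion process at positive density on $(\Z/N\Z)^D$, $D\ge2$, has a density that is $L^2$-close to the exponential tilt of equilibrium with the same one-site marginals. The approximation is uniform in the initial configuration and yields a Gaussian total variation profile. We give a short proof of the full theorem, which also covers $D=1$.

We test both densities against products of differences of occupation variables. For the tilt, these coefficients satisfy an exact identity. For the process, they are controlled by a moment inequality coming from real-rootedness and by a comparison with independent walks over a time of order $N^2$. Neither a cumulant expansion nor a sharp many-particle spectral estimate is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
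\tableofcontents

\section{Model, notation, and main results}

Let $D\ge1$ and $\rho_0\in(0,1/2]$ be given. For $N\ge3$ consider the torus $V=(\Z/N\Z)^D$, with $n=N^D$ sites and nearest-neighbor edge set $E$, and a particle number $k=k_N$ such that
\[
 \rho:=k/n\in[\rho_0,1-\rho_0].
\]
We mostly omit the dependence on $N$ from the notation. Let $\Omega$ be the set of $\eta\in\{0,1\}^V$ with exactly $k$ ones, and let $\pi_N$ be the uniform law on $\Omega$. The transposition $\tau_{xy}$ of two sites acts on $\Omega$ by exchanging $\eta_x$ and $\eta_y$. The exclusion process $(\eta(t))_{t\ge0}$ has generator $-L$, where
\[
 Lf=\sum_{\{x,y\}\in E}(f-f\circ\tau_{xy}).
\]
When $\eta(0)=\one_S$ with $|S|=k$, we write $\mu_t^S$ for the law of $\eta(t)$ and $h_t^S=\mathrm d\mu_t^S/\mathrm d\pi_N$ for its density.

A single particle is a random walk crossing each adjacent edge at rate one. Its transition kernel is denoted by $p_t(x,y)$, and its spectral gap is $\gamma=2-2\cos(2\pi/N)\asymp N^{-2}$. The one-site marginals of $\mu_t^S$ are $\rho+m_t^S(x)$, where
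\[
 m_t^S(x)=\sum_yp_t(x,y)\bigl(\one_S(y)-\rho\bigr).
\]
Set
\[
 \beta=\rho(1-\rho)\frac n{n-1},\qquad
 t_N(s)=\frac{\log n+s}{2\gamma},\qquad
 \qq_N^S(s)=\frac1\beta\sum_x m_{t_N(s)}^S(x)^2 .
\]

\begin{definition}[Calibrated tilt]
A \emph{field} is a function $v:V\to\R$ with $\sum_xv(x)=0$. Its tilt is the law $\nu_v=g_v\pi_N$, where
\[
 X_v(\eta)=\sum_xv(x)(\eta_x-\rho),\qquad g_v=\frac{e^{X_v}}{\E_{\pi_N}e^{X_v}}.
\]
We call $v$ \emph{calibrated} to a field $m$ if $\E_{\nu_v}\eta_x=\rho+m(x)$ for every $x$. If exactly one field is calibrated to $m_t^S$, we call it $v_t^S$ and put $g_t^S=g_{v_t^S}$.
\end{definition}

The following is the main theorem of Chen \cite{Chen}, who assumes $D\ge2$. Here $\Phi$ is the standard normal distribution function.

\begin{theorem}[Local equilibrium and Gaussian profile]\label{thm:main}
Let $J\subset\R$ be nonempty and compact. For all large $N$, all $|S|=k$ and all $s\in J$, exactly one field is calibrated to $m^S_{t_N(s)}$, and $\|v^S_{t_N(s)}\|_\infty\le C_Jn^{-1/2}$. As $N\to\infty$,
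\begin{gather}
 \sup_{|S|=k,\ s\in J}\bigl\|h^S_{t_N(s)}-g^S_{t_N(s)}\bigr\|_{L^2(\pi_N)}\longrightarrow0,\label{eq:L2}\\
 \sup_{|S|=k,\ s\in J}\Bigl|\|\mu^S_{t_N(s)}-\pi_N\|_{\TV}-\tfrac12\E_{\pi_N}|g^S_{t_N(s)}-1|\Bigr|\longrightarrow0.\label{eq:TV}
\end{gather}
If $s$ is fixed and $\qq_N^{S_N}(s)\to\qq$ along a sequence of initial sets $S_N$, then
\begin{equation}\label{eq:profile}
 \|\mu^{S_N}_{t_N(s)}-\pi_N\|_{\TV}\longrightarrow2\Phi(\sqrt{\qq}/2)-1.
\end{equation}
\end{theorem}

In \cite{Chen} the calibrated field is selected as the only solution in a small $\ell^\infty$ ball. Ours is unique among all fields and tends to zero, so the two agree. The profile corollaries of \cite{Chen} also follow, in the following form.

\begin{corollary}[Uniform profile]\label{cor:profile}
Put $\mathfrak a(S)=\frac2{\beta n^2}\sum_{j=1}^D\bigl|\sum_{x\in S}e^{2\pi ix_j/N}\bigr|^2$. Uniformly over $|S|=k$ and $s\in J$, we have $\qq_N^S(s)=e^{-s}\mathfrak a(S)+O(1/n)$ and
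\[
 \|\mu^S_{t_N(s)}-\pi_N\|_{\TV}=2\Phi\Bigl(\tfrac12\sqrt{\qq_N^S(s)}\Bigr)-1+o(1).
\]
\end{corollary}

\subsection{Difference products and conventions}

Let $\ell=\min\{k,n-k\}$. For $1\le r\le\ell$, let $I_r$ be the set of pairs $(a,b)\in V^r\times V^r$ whose $2r$ entries are distinct. The corresponding \emph{difference product} is the polynomial
\[
 \psi_{a,b}(\eta)=\prod_{i=1}^r(\eta_{a_i}-\eta_{b_i}).
\]
We also evaluate it at fields, so that $\psi_{a,b}(m)=\prod_i(m(a_i)-m(b_i))$. On $\Omega$, its square is the indicator of the event $A_{a,b}=\{\eta_{a_i}\ne\eta_{b_i}\text{ for all }i\}$. With $(n)_r=n(n-1)\cdots(n-r+1)$, this event has probability
\begin{equation}\label{eq:kappa}
 \kappa_r:=\pi_N(A_{a,b})=\frac{2^r(k)_r(n-k)_r}{(n)_{2r}}.
\end{equation}
In particular $\kappa_1=2\beta$.

For functions on $\Omega$, the symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ refer to $L^2(\pi_N)$. A constant $C$ may change from line to line and depends only on $D$ and $\rho_0$. Any further dependence is shown by subscripts. All estimates are uniform in $S$, which we usually drop from the notation.

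\section{Outline of the proof}

The difference products of degree $r$ span a subspace $\Hdeg_r$, and these subspaces decompose $L^2(\pi_N)$ orthogonally. Schur's lemma bounds the $\Hdeg_r$ component of a function $f$ by its coefficients $\langle f,\psi_{a,b}\rangle$. For \eqref{eq:L2} it is then enough to match the coefficients of $h_t$ and $g_t$ up to $o(n^{-r/2})$ for each fixed $r$, and to bound the high degrees summably.

\localheading{The tilt (Section~\ref{sec:tilt}).}
Exchanging the sites $a_i$ and $b_i$ gives an exact formula for $\langle g_v,\psi_{a,b}\rangle$. The case $r=1$ controls the calibrated field. The general case shows that the coefficient is $\psi_{a,b}(m_t)$ to leading order, and bounds it in every degree.

\localheading{The process at fixed degree (Sections~\ref{sec:SR} and~\ref{sec:compare}).}
The Strong--Rayleigh property bounds all moments in terms of means and covariances, and we show that the covariances are at most $C/n$ in absolute value. Hence the $r$-point moments centered at the true marginals are at most $(Cr/n)^{r/2}$, with a constant that does not deteriorate when we go back in time by $T/\gamma$, for any fixed $T$. Over such a time, $r$ dual particles are asymptotically independent and forget their starting points up to $O(e^{-T})$. This removes the centered moments from $\langle h_t,\psi_{a,b}\rangle$ and again leaves $\psi_{a,b}(m_t)$.

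\localheading{High degrees and assembly (Sections~\ref{sec:chaos} and~\ref{sec:completion}).}
The same moment inequality shows that, slightly earlier in the window, the degree-$r$ component of the density grows at most exponentially in $r$. A spectral gap of order $r\gamma$ on $\Hdeg_r$ turns this growth into geometric decay.

\subsection{Relation to earlier work}

On the circle, the Gaussian profile is due to Lacoin \cite{Lacoin}, whose proof already uses an exponential tilt of equilibrium. For $D\ge2$, the only proof of Theorem~\ref{thm:main} that we know of is the one in \cite{Chen}. Hermon, Kozma and Salez \cite{HKS} prove cutoff, with a $\chi^2$ upper bound, for a much wider class of graphs and densities. Their short argument estimates the bottom of the spectrum on each $\Hdeg_r$, and does not identify the density or the profile. Building on it, Alon \cite{Alon} obtains a gap linear in $r$ on every weighted graph. We use neither result, since on the torus the path method of Diaconis and Saloff-Coste \cite{DSC} gives the gap we need.

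From \cite{Chen} we keep the separation into bounded and high degrees, and the plan for the latter: real-rootedness, the arithmetic--geometric mean inequality, and damping by a linear gap. In particular, Lemma~\ref{lem:roots} is a version of the argument in \cite[Section~10]{Chen}, with an arbitrary centering. The use of real-rootedness for exclusion goes back to Borcea, Br\"and\'en and Liggett \cite{BBL} and Liggett \cite{Liggett}.

The simplification has three sources. First, difference products replace the chaos coordinates and the canonical cumulant expansion of \cite{Chen}. Second, centering at the true marginals lets the moment inequality handle bounded degrees as well. Exclusion is then compared with independent walks only for a time $O(N^2)$, which removes the extension operators, resolvent bounds and Schur complements. Third, the same comparison gives a pointwise covariance bound, in place of the pair energy and row estimates.

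The remaining tools are classical. Centered moments of exclusion (the $v$-functions) and comparisons with independent walks were developed in \cite{DMP,FPSV}. Tilts with prescribed marginals are familiar from sampling theory \cite{CDL}. The nonelementary results that we quote without proof are the preservation theorem of \cite{BBL}, the decomposition of functions on a slice, and two facts on sampling without replacement. Each is stated where it is used.

\section{The heat profile and its calibrated tilt}\label{sec:tilt}

\subsection{One-particle estimates}

\begin{lemma}[Heat kernel bounds]\label{lem:heat}
For $x,y\in V$,
\begin{align}
 |np_t(x,y)-1|&\le Ce^{-\gamma t}, && t\ge1/\gamma,\label{eq:mix}\\
 p_t(x,y)&\le C\bigl((1+t)^{-1/2}+N^{-1}\bigr), && t\ge0,\label{eq:sup}\\
 \sum_z|p_t(x,z)-p_t(y,z)|&\le C(1+t)^{-1/2}, && t\ge0,\ \{x,y\}\in E.\label{eq:grad}
\end{align}
Consequently, whenever $t\ge t_N(s)\ge1/\gamma$,
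\begin{equation}\label{eq:m}
 \|m_t\|_\infty\le Ce^{-s/2}n^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The eigenvalues of the walk are $\lambda_j=4\sum_{i=1}^D\sin^2(\pi j_i/N)\ge16|j|^2/N^2$, for integer vectors $j\in(-N/2,N/2]^D$. For $t\ge1/\gamma$, Fourier inversion gives
\[
 |np_t(x,y)-1|\le\sum_{j\ne0}e^{-t\lambda_j}\le e^{1-\gamma t}\sum_{j\ne0}e^{-\lambda_j/\gamma}\le Ce^{-\gamma t}.
\]
Since $m_t(x)=\sum_y(p_t(x,y)-1/n)(\one_S(y)-\rho)$, this also proves \eqref{eq:m}. Looking at one coordinate only, we get $p_t(x,y)\le\min\{1,N^{-1}\sum_{j\in\Z}e^{-16tj^2/N^2}\}$, which implies \eqref{eq:sup}. Finally, the number $U$ of steps in the direction $y-x$ is Poisson with mean $t$, and is independent of the steps in the other directions. So the sum in \eqref{eq:grad} is at most the $\ell^1$ distance between the laws of $U$ and $U+1$. By unimodality this distance equals $2\max_j\Pp(U=j)\le C(1+t)^{-1/2}$.
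\end{proof}

\subsection{Calibration by exchanging sites}

\begin{lemma}[The calibrated tilt and its coefficients]\label{lem:tilt}
Let $m$ be a field with $\varepsilon:=\|m\|_\infty\le\rho_0^2/16$. Then exactly one field $v$ is calibrated to $m$, and
\begin{equation}\label{eq:v}
 \|v-m/\beta\|_\infty\le C\varepsilon^2.
\end{equation}
For $1\le r\le\ell$ and $(a,b)\in I_r$,
\begin{equation}\label{eq:gcoef}
 |\langle g_v,\psi_{a,b}\rangle|\le(C\varepsilon)^r,\qquad
 |\langle g_v,\psi_{a,b}\rangle-\psi_{a,b}(m)|\le C_r\,\varepsilon^r(\varepsilon+n^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
The calibrated fields are the critical points of the strictly convex function
\[
 v\longmapsto\log\E_{\pi_N}\exp\Bigl\{\sum_xv(x)\bigl(\eta_x-\rho-m(x)\bigr)\Bigr\}
\]
on the space of fields. This function tends to infinity with $\|v\|_\infty$, because $\rho+m$ lies in the relative interior of $\{y\in[0,1]^V:\sum_xy_x=k\}$, the convex hull of $\Omega$. It therefore has exactly one critical point $v$. Write $\nu=\nu_v$.

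\localheading{The exchange identity.}
Condition $\nu$ on $A_{a,b}$ and on the occupation of all sites other than the $a_i$ and $b_i$. The signs $\eta_{a_i}-\eta_{b_i}$ are then independent, and the $i$th has mean $\tanh\frac12(v(a_i)-v(b_i))$. Hence
\begin{equation}\label{eq:swap}
 \langle g_v,\psi_{a,b}\rangle=\nu(A_{a,b})\prod_{i=1}^r\tanh\frac{v(a_i)-v(b_i)}2.
\end{equation}
For $r=1$ this says that, for $x\ne y$,
\begin{equation}\label{eq:swap1}
 m(x)-m(y)=\nu(\eta_x\ne\eta_y)\tanh\frac{v(x)-v(y)}2.
\end{equation}

\localheading{The field is small.}
Let $\sigma_j$ be the elementary symmetric polynomials in the numbers $e^{v(z)}$, $z\ne x,y$. Newton's inequality $\sigma_{k-2}\sigma_k\le\sigma_{k-1}^2$ is the statement that $\Cov_\nu(\eta_x,\eta_y)\le0$. Thus
\begin{equation}\label{eq:discord}
 \nu(\eta_x\ne\eta_y)\ge\nu(\eta_x=1)\,\nu(\eta_y=0)\ge\rho_0^2/4.
\end{equation}
The hyperbolic tangent in \eqref{eq:swap1} is therefore at most $8\varepsilon/\rho_0^2\le1/2$ in absolute value. This gives $|v(x)-v(y)|\le C\varepsilon$ for all $x,y$, and \eqref{eq:swap} gives the first bound in \eqref{eq:gcoef}.

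\localheading{The prefactor.}
Any element of $I_r$ is carried to any other by at most $2r$ transpositions, and each transposition changes $\nu$-probabilities by a factor at most $e^{C\varepsilon}$. The average of $\nu(A_{a,b})$ over $I_r$ is $\kappa_r$, since each $\eta\in\Omega$ belongs to a fraction $\kappa_r$ of these events. It follows that
\[
 e^{-Cr\varepsilon}\kappa_r\le\nu(A_{a,b})\le e^{Cr\varepsilon}\kappa_r .
\]
As $\kappa_1=2\beta$, identity \eqref{eq:swap1} becomes $m(x)-m(y)=\beta(v(x)-v(y))+O(\varepsilon^2)$. Averaging over $y$ proves \eqref{eq:v}. Finally, \eqref{eq:swap} and \eqref{eq:swap1} give
\[
 \langle g_v,\psi_{a,b}\rangle=\frac{\nu(A_{a,b})}{\prod_i\nu(\eta_{a_i}\ne\eta_{b_i})}\,\psi_{a,b}(m).
\]
The ratio is $1+O_r(\varepsilon+n^{-1})$, because $\kappa_r/\kappa_1^r=1+O_r(n^{-1})$ by \eqref{eq:kappa}. Since $|\psi_{a,b}(m)|\le(2\varepsilon)^r$, the second bound in \eqref{eq:gcoef} follows.
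\end{proof}

\subsection{The Gaussian limit of the tilt}

Under $\pi_N$, the variable $X_v$ is the sum of $k$ values of $v$ sampled without replacement. It has mean zero and variance $\beta\sum_xv(x)^2$. We need two standard facts about it.
\begin{itemize}
\item If $k/n$ is bounded away from $0$ and $1$ and $\|v\|_\infty^2/\sum_xv(x)^2\to0$, then $X_v/\sqrt{\Var X_v}$ converges in law to a standard normal variable (Erd\H os and R\'enyi \cite{ER}, H\'ajek \cite{Hajek}).
\item For real $\lambda$, one has $\E_{\pi_N}e^{\lambda X_v}\le\exp(\lambda^2k\|v\|_\infty^2/2)$ (Hoeffding \cite{Hoeffding}).
\end{itemize}

\begin{lemma}[Distance of the tilt from equilibrium]\label{lem:gauss}
If fields $v=v_N$ satisfy $\|v\|_\infty=O(n^{-1/2})$ and $\beta\sum_xv(x)^2\to\qq$, then $\frac12\E_{\pi_N}|g_v-1|\to2\Phi(\sqrt\qq/2)-1$.
\end{lemma}

\begin{proof}
Let $Z$ be standard normal. Then $X_v\to\sqrt\qq\,Z$ in law, by the first fact if $\qq>0$ and by Chebyshev's inequality if $\qq=0$. By the second fact $e^{X_v}$ is bounded in $L^2$, hence uniformly integrable. Therefore $\E_{\pi_N}e^{X_v}\to e^{\qq/2}$ and
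\[
 \tfrac12\E_{\pi_N}|g_v-1|\longrightarrow\tfrac12\E\bigl|e^{\sqrt\qq Z-\qq/2}-1\bigr|.
\]
The limit is the total variation distance between $\mathcal N(\sqrt\qq,1)$ and $\mathcal N(0,1)$, which equals $2\Phi(\sqrt\qq/2)-1$.
\end{proof}

\section{Chaos layers: coefficients and spectral gap}\label{sec:chaos}

Let $\Hdeg_0$ consist of the constants, and let $\Hdeg_r$ be the span of the $\psi_{a,b}$ with $(a,b)\in I_r$. The following properties are classical; see \cite{DS,Filmus,FM}.
\begin{enumerate}
\item[(H1)] $L^2(\pi_N)$ is the orthogonal direct sum of $\Hdeg_0,\dots,\Hdeg_\ell$.
\item[(H2)] $\Hdeg_r$ is irreducible under permutations of $V$, and has dimension $\binom nr-\binom n{r-1}$.
\item[(H3)] For $f\in\Hdeg_r$, one has $\sum_{\{x,y\}\subset V}(f-f\circ\tau_{xy})=r(n+1-r)f$.
\end{enumerate}
Write $P_r$ for the orthogonal projection onto $\Hdeg_r$.

\begin{lemma}[Coefficients control the layers]\label{lem:frame}
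For $1\le r\le\ell$ and $f:\Omega\to\R$,
\[
 \|P_rf\|_2^2\le\frac{(Cn)^r}{r!}\max_{(a,b)\in I_r}\langle f,\psi_{a,b}\rangle^2 .
\]
\end{lemma}

\begin{proof}
The operator $f\mapsto|I_r|^{-1}\sum_{(a,b)}\langle f,\psi_{a,b}\rangle\psi_{a,b}$ is self-adjoint, has range in $\Hdeg_r$, commutes with permutations, and has trace $\kappa_r$. By (H2) and Schur's lemma it equals $(\kappa_r/\dim\Hdeg_r)P_r$. Thus $\|P_rf\|_2^2$ is $\dim\Hdeg_r/\kappa_r$ times the average of $\langle f,\psi_{a,b}\rangle^2$. Now $\dim\Hdeg_r\le n^r/r!$. Also, the inequality $(j)_r\ge(j/e)^r$, valid for $j\ge r$, gives $\kappa_r\ge(2\rho(1-\rho)/e^2)^r\ge(\rho_0/e^2)^r$.
\end{proof}

\begin{lemma}[Damping of the layers]\label{lem:gap}
There is $c_D>0$ such that, for $1\le r\le\ell$ and $s_0\le s$ with $t_N(s_0)\ge0$,
\[
 \|P_rh_{t_N(s)}\|_2^2\le e^{-c_Dr(s-s_0)}\|P_rh_{t_N(s_0)}\|_2^2 .
\]
\end{lemma}

\begin{proof}
For each $z\ne0$ choose a shortest path from $0$ to $z$, and use its translate to join $x$ to $x+z$. Each path has at most $DN$ edges, and each edge lies on at most $nDN$ paths. The transposition $\tau_{xy}$ is a product of transpositions across the edges of the path from $x$ to $y$, each used at most twice. These act isometrically on $L^2(\pi_N)$, so the triangle and Cauchy--Schwarz inequalities give
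\[
 \sum_{x\ne y}\|f-f\circ\tau_{xy}\|_2^2\le4DN\cdot nDN\sum_{\{x,y\}\in E}\|f-f\circ\tau_{xy}\|_2^2=8nD^2N^2\langle f,Lf\rangle .
\]
For $f\in\Hdeg_r$, the left side equals $4r(n+1-r)\|f\|_2^2\ge2rn\|f\|_2^2$ by (H3). Hence $L\ge c_Dr\gamma$ on $\Hdeg_r$. The claim follows because $L$ commutes with $P_r$, $h_t=e^{-tL}h_0$, and $t_N(s)-t_N(s_0)=(s-s_0)/(2\gamma)$.
\end{proof}

\section{A Strong--Rayleigh moment inequality}\label{sec:SR}

In this section the process starts from a deterministic configuration with any number of particles. Its law at time $t$ is Strong--Rayleigh \cite[Proposition~5.1]{BBL}. This means that
\[
 \E\prod_{x\in V}z_x^{\eta_x(t)}\ne0\qquad\text{whenever }\operatorname{Im}z_x>0\text{ for all }x.
\]
The same is true with $V$ replaced by any subset: let the other variables tend to $1$ and apply Hurwitz's theorem. By conjugation, it is also true when all the variables lie in the lower half-plane. For $x\ne y$ put
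\[
 \Gamma_t(x,y)=-\Cov\bigl(\eta_x(t),\eta_y(t)\bigr).
\]

\begin{lemma}[Moments from means and covariances]\label{lem:roots}
We have $\Gamma_t\ge0$. If $x_1,\dots,x_r$ are distinct, $\theta_1,\dots,\theta_r$ are real, and $d_i=\E\eta_{x_i}(t)-\theta_i$, then
\[
 \Bigl|\E\prod_{i=1}^r\bigl(\eta_{x_i}(t)-\theta_i\bigr)\Bigr|
 \le\Bigl(\frac1r\sum_id_i^2+\frac1r\sum_{i\ne j}\Gamma_t(x_i,x_j)\Bigr)^{r/2}.
\]
\end{lemma}

\begin{proof}
Consider the monic polynomial $\Theta(w)=\E\prod_i(w+\eta_{x_i}(t)-\theta_i)$. For nonreal $w$, its $i$th factor equals $(w-\theta_i)z_i^{\eta_{x_i}(t)}$ with $z_i=1+(w-\theta_i)^{-1}$. The $z_i$ all lie in the open upper half-plane or all in the open lower one, so $\Theta(w)\ne0$. Hence $\Theta(w)=\prod_i(w+\alpha_i)$ with real $\alpha_i$. Comparing coefficients gives $\sum_i\alpha_i=\sum_id_i$ and $\sum_{i\ne j}\alpha_i\alpha_j=\sum_{i\ne j}(d_id_j-\Gamma_t(x_i,x_j))$. Therefore
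\[
 \sum_i\alpha_i^2=\sum_id_i^2+\sum_{i\ne j}\Gamma_t(x_i,x_j).
\]
The case $r=2$, $d_1=d_2=0$ shows that $\Gamma_t\ge0$. The inequality is the arithmetic--geometric mean inequality applied to $\Theta(0)^2=\prod_i\alpha_i^2$.
\end{proof}

\section{Comparison with independent walks and fixed-degree matching}\label{sec:compare}

We return to $k$ particles. Call $x\in V^r$ \emph{distinct} if its entries are distinct, and for such $x$ set
\[
 M_t(x)=\E\prod_{i=1}^r\bigl(\eta_{x_i}(t)-\rho\bigr),\qquad
 W_t(x)=\E\prod_{i=1}^r\bigl(\eta_{x_i}(t)-\rho-m_t(x_i)\bigr).
\]
Expanding $\psi_{a,b}(\eta)=\prod_i\bigl((\eta_{a_i}-\rho)-(\eta_{b_i}-\rho)\bigr)$ gives
\begin{equation}\label{eq:expand}
 \langle h_t,\psi_{a,b}\rangle=\sum_{x\in\{a_1,b_1\}\times\dots\times\{a_r,b_r\}}(-1)^{|\{i:\,x_i=b_i\}|}M_t(x).
\end{equation}

\subsection{Stirring particles}

The \emph{stirring process} $Y(u)=(Y_1(u),\dots,Y_r(u))$ moves on distinct tuples. Each edge rings at rate one, and its transposition is then applied to all coordinates. Denote its generator by $\mathcal G$ and its semigroup by $Q_u$. Exchanging two occupation variables in the definition of $M_t$ has the same effect as transposing the two sites in $x$. Hence $\partial_tM_t=\mathcal GM_t$, which gives the usual duality relation
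\begin{equation}\label{eq:dual}
 M_{t+u}=Q_uM_t .
\end{equation}
For $i\ne j$, the set $\{Y_i,Y_j\}$ is a two-particle exclusion process. Its occupation variables are negatively correlated by Lemma~\ref{lem:roots}. So, if $Y(0)=x$ and $z\ne w$,
\begin{equation}\label{eq:pair}
 \Pp\bigl(\{Y_i(u),Y_j(u)\}=\{z,w\}\bigr)\le\phi(z)\phi(w),\qquad\text{where }\phi=p_u(x_i,\cdot)+p_u(x_j,\cdot).
\end{equation}
Independent walks on $V^r$ have semigroup $p_u^{\otimes r}$. We call their generator $\mathcal G^{\mathrm{ind}}$.

\begin{lemma}[Asymptotic independence]\label{lem:indep}
For $u\ge1/\gamma$, $F:V^r\to\R$ and distinct $x\in V^r$,
\[
 |Q_uF(x)-p_u^{\otimes r}F(x)|\le Cr^2\,\frac{\log(2+u)}N\,\|F\|_\infty .
\]
\end{lemma}

\begin{proof}
By Duhamel's formula, the difference is $\int_0^uQ_{u-\sigma}(\mathcal G-\mathcal G^{\mathrm{ind}})p_\sigma^{\otimes r}F(x)\dd\sigma$. At a distinct tuple $y$, the two generators differ only through edges of the form $\{y_i,y_j\}$. Displaying only the coordinates $i$ and $j$, such an edge contributes
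\[
 G(y_j,y_i)-G(y_j,y_j)-G(y_i,y_i)+G(y_i,y_j)
\]
to $(\mathcal G-\mathcal G^{\mathrm{ind}})G(y)$. For $G=p_\sigma^{\otimes r}F$, this is the integral of $F$ against a product of signed measures. Its $i$th and $j$th factors are $\pm(p_\sigma(y_i,\cdot)-p_\sigma(y_j,\cdot))$, and the others are probability measures. By \eqref{eq:grad}, the contribution is at most $C\|F\|_\infty/(1+\sigma)$ in absolute value.

Summing \eqref{eq:pair} over edges shows that $Y_i$ and $Y_j$ are adjacent at time $u-\sigma$ with probability at most $4D\max_{z,w}p_{u-\sigma}(z,w)$. By \eqref{eq:sup}, the difference is therefore bounded by
\[
 Cr^2\|F\|_\infty\int_0^u\Bigl(\frac1{\sqrt{1+u-\sigma}}+\frac1N\Bigr)\frac{\mathrm d\sigma}{1+\sigma}
 \le Cr^2\|F\|_\infty\Bigl(\frac1{\sqrt u}+\frac1N\Bigr)\log(2+u),
\]
as one sees by splitting the integral at $u/2$. Finally, $u^{-1/2}\le\gamma^{1/2}\le C/N$.
\end{proof}

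\subsection{Moment bounds in the cutoff window}

In the next statement it is essential that $C$ does not depend on $s_0$.

\begin{proposition}[Moments of every degree]\label{prop:moments}
For every $s_0\in\R$ there is $N_0$ such that, for $N\ge N_0$, $t\ge t_N(s_0)$, $r\ge1$ and distinct $x\in V^r$,
\[
 |W_t(x)|\le\Bigl(\frac{Cr}n\Bigr)^{r/2},\qquad
 |M_t(x)|\le\Bigl(\frac{C(r+e^{-s_0})}n\Bigr)^{r/2}.
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:roots} with $\theta_i=\rho+m_t(x_i)$ and with $\theta_i=\rho$, and recall \eqref{eq:m}. This reduces both bounds to the estimate $\Gamma_t\le C/n$.

Put $u=1/\gamma$ and $t'=t-u\ge t_N(s_0-2)$. On distinct pairs we have $M_t=m_t\otimes m_t-\Gamma_t$, and likewise at time $t'$. Since $m_t=p_um_{t'}$, the duality \eqref{eq:dual} gives
\[
 \Gamma_t=Q_u\Gamma_{t'}+(p_u^{\otimes2}-Q_u)(m_{t'}\otimes m_{t'}).
\]
By Lemma~\ref{lem:indep} and \eqref{eq:m}, the second term is at most $Ce^{-s_0}(\log N)/(Nn)$, which is below $1/n$ for large $N$. For the first term, \eqref{eq:pair} and \eqref{eq:mix} bound the transition probabilities of $Q_u$ by $C/n^2$. As $\Gamma_{t'}\ge0$ and the total number of particles has variance zero,
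\[
 Q_u\Gamma_{t'}\le\frac C{n^2}\sum_{z\ne w}\Gamma_{t'}(z,w)=\frac C{n^2}\sum_z\Var\eta_z(t')\le\frac Cn.\qedhere
\]
\end{proof}

\subsection{Coefficients of fixed degree}

\begin{proposition}[Coefficients of the exclusion density]\label{prop:fixed}
Fix $r\ge1$ and a nonempty compact $J\subset\R$. Uniformly over $S$, $(a,b)\in I_r$ and $t=t_N(s)$ with $s\in J$,
\[
 \langle h_t,\psi_{a,b}\rangle=\psi_{a,b}(m_t)+o(n^{-r/2}).
\]
\end{proposition}

\begin{proof}
Fix $T\ge1$, and put $u=T/\gamma$ and $t'=t-u=t_N(s-2T)$. Extend $W_{t'}$ by zero to tuples with a repeated entry, and let it equal $1$ on the empty tuple. Proposition~\ref{prop:moments}, with $s_0=\min J-2T$, gives for large $N$
\begin{equation}\label{eq:W}
 |W_{t'}(y)|\le(Cr/n)^{j/2}\qquad\text{for }y\in V^j,\ 0\le j\le r,
\end{equation}
where $C$ does not depend on $T$. Writing $y_B=(y_i)_{i\in B}$, define on all of $V^r$
\[
 F(y)=\sum_{B\subseteq\{1,\dots,r\}}W_{t'}(y_B)\prod_{i\notin B}m_{t'}(y_i).
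\]
Expanding the product that defines $M_{t'}$ shows that $F=M_{t'}$ on distinct tuples. Moreover $\|F\|_\infty\le C_{r,J,T}\,n^{-r/2}$ by \eqref{eq:W} and \eqref{eq:m}. Hence \eqref{eq:dual} and Lemma~\ref{lem:indep} give, for distinct $x$,
\[
 M_t(x)=Q_uF(x)=p_u^{\otimes r}F(x)+o(n^{-r/2}).
\]

Insert this in \eqref{eq:expand}, and set $\delta_i=p_u(a_i,\cdot)-p_u(b_i,\cdot)$. Since $\sum_z\delta_i(z)m_{t'}(z)=m_t(a_i)-m_t(b_i)$, we obtain
\begin{align*}
 \langle h_t,\psi_{a,b}\rangle
 &=\sum_{y\in V^r}F(y)\prod_{i=1}^r\delta_i(y_i)+o(n^{-r/2})\\
 &=\sum_B\Bigl(\sum_{y\in V^B}W_{t'}(y)\prod_{i\in B}\delta_i(y_i)\Bigr)\prod_{i\notin B}\bigl(m_t(a_i)-m_t(b_i)\bigr)+o(n^{-r/2}).
\end{align*}
The term $B=\emptyset$ is $\psi_{a,b}(m_t)$. For the other terms we use \eqref{eq:W}, the bound $\sum_z|\delta_i(z)|\le Ce^{-T}$ from \eqref{eq:mix}, and the bound $\|m_t\|_\infty\le C_Jn^{-1/2}$ from \eqref{eq:m}. Their sum is at most $C_{r,J}\,e^{-T}n^{-r/2}$ in absolute value. Let $N\to\infty$ and then $T\to\infty$.
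\end{proof}

\section{Completion of the proofs}\label{sec:completion}

\begin{proposition}[High degrees of the exclusion density]\label{prop:high}
For every nonempty compact $J\subset\R$ there is $R$ such that, for all large $N$,
\[
 \|P_rh_{t_N(s)}\|_2^2\le2^{-r}\qquad\text{for all }s\in J\text{ and }R\le r\le\ell.
\]
\end{proposition}

\begin{proof}
Fix $s_0\in\R$ and take $N\ge N_0$ as in Proposition~\ref{prop:moments}. For $e^{-s_0}\le r\le\ell$, that proposition and \eqref{eq:expand} give $|\langle h_{t_N(s_0)},\psi_{a,b}\rangle|\le2^r(Cr/n)^{r/2}$. By Lemma~\ref{lem:frame},
\[
 \|P_rh_{t_N(s_0)}\|_2^2\le\frac{(Cr)^r}{r!}\le K^r,
\]
where $K\ge1$ depends only on $D$ and $\rho_0$. We may therefore choose $s_0=\min J-c_D^{-1}\log(2K)$. Lemma~\ref{lem:gap} then proves the claim with $R=e^{-s_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t=t_N(s)$. All estimates below are uniform in $S$ and $s\in J$. By \eqref{eq:m}, we have $\|m_t\|_\infty\le C_Jn^{-1/2}$ for large $N$. Lemma~\ref{lem:tilt} thus provides the unique calibrated field $v_t$, and \eqref{eq:v} gives
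\begin{equation}\label{eq:variance}
 \|v_t\|_\infty\le C_Jn^{-1/2},\qquad
 \Bigl|\beta\sum_xv_t(x)^2-\qq_N^S(s)\Bigr|\le C_Jn^{-1/2}.
\end{equation}

Both $h_t$ and $g_t$ have mean one, so (H1) gives
\[
 \|h_t-g_t\|_2^2=\sum_{r=1}^\ell\|P_r(h_t-g_t)\|_2^2 .
\]
For fixed $r$, Proposition~\ref{prop:fixed} and the second bound in \eqref{eq:gcoef} show that $\langle h_t-g_t,\psi_{a,b}\rangle=o(n^{-r/2})$, uniformly on $I_r$. The $r$th term therefore tends to zero by Lemma~\ref{lem:frame}. The same lemma and the first bound in \eqref{eq:gcoef} give $\|P_rg_t\|_2^2\le C_J^r/r!$ for every $r$. By Proposition~\ref{prop:high}, the terms with $r\ge R$ are thus dominated by the summable sequence $2^{1-r}+2C_J^r/r!$. This proves \eqref{eq:L2}.

The difference in \eqref{eq:TV} is at most $\frac12\E_{\pi_N}|h_t-g_t|\le\frac12\|h_t-g_t\|_2$, so \eqref{eq:TV} follows. Finally, \eqref{eq:profile} follows from \eqref{eq:TV}, \eqref{eq:variance} and Lemma~\ref{lem:gauss}.
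\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:profile}]
For $N\ge4$, the eigenvalue $\gamma$ of the walk belongs to the $2D$ characters $e^{\pm2\pi ix_j/N}$, and every other nonzero eigenvalue is at least $2\gamma$. Parseval's identity then gives
\[
 \qq_N^S(s)=e^{-s}\mathfrak a(S)+O\bigl(ne^{-4\gamma t_N(s)}\bigr)=e^{-s}\mathfrak a(S)+O(1/n).
\]
By \eqref{eq:m}, the numbers $\qq_N^S(s)$ are bounded. Any sequence $(S_N,s_N)$ with $s_N\in J$ therefore has a subsequence along which they converge. Along it, the asserted profile holds by \eqref{eq:TV}, \eqref{eq:variance} and Lemma~\ref{lem:gauss}. This proves uniformity.
\end{proof}

\end{document}
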